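\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\overline{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title[Elliptic equations with optimal critical growth]
{Boundedness and H\"older continuity for elliptic equations with Musielak-Orlicz structure and optimal critical growth}
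\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that weak solutions of quasilinear Dirichlet and Neumann problems with Musielak-Orlicz structure are bounded when the lower order terms grow like the sharp Sobolev conjugate in the domain and like the corresponding trace conjugate on the boundary. The only regularity required in the space variable is the standard condition (A1). No doubling condition is needed, and the coefficients may lie in Morrey spaces. In the doubling case with lower index larger than one, the solutions of both problems are H\"older continuous up to the boundary. For variable exponents, this extends the theorems of Ho-Kim-Winkert-Zhang to Neumann problems with log-H\"older exponents and to exponential growth where the exponent reaches the dimension, and it removes their continuity assumption on the trace. Unbounded solutions show that neither the log-H\"older modulus nor the growth can be improved.
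\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain with boundary $\Gamma$ and outer unit normal $\nu$. We study the Dirichlet problem
\begin{equation}\label{D}
\begin{aligned}
-\dv\cA(x,u,\nabla u)&=\cB(x,u,\nabla u)\quad&&\text{in }\Omega,\\
u&=0&&\text{on }\Gamma,
\end{aligned}
\end{equation}
and the Neumann problem
\begin{equation}\label{N}
\begin{aligned}
-\dv\cA(x,u,\nabla u)&=\cB(x,u,\nabla u)\quad&&\text{in }\Omega,\\
\cA(x,u,\nabla u)\cdot\nu&=\cC(x,u)&&\text{on }\Gamma.
\end{aligned}
\end{equation}
Here $\cA$, $\cB$, $\cC$ are Carath\'eodory functions, and the ellipticity of $\cA$ is measured by a function $\ph(x,|\nabla u|)$ which is convex in its second argument. We ask how fast $\cB$ and $\cC$ may grow, and how irregular $\ph$ may be in $x$, if every weak solution is to be bounded.

The guiding example is $\ph(x,t)=t^{p(x)}$, which corresponds to the operator $\Delta_{p(\cdot)}u=\dv(|\nabla u|^{p(x)-2}\nabla u)$. Its critical exponents are
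\[
p^*=\frac{Np}{N-p}\qquad\text{and}\qquad p_*=\frac{(N-1)p}{N-p},
\]
both read as $\infty$ where $p\ge N$. Subcritical problems were treated by Fan-Zhao \cite{FZ} and Winkert-Zacher \cite{WZ}, and critical Neumann problems with constant $p$ by Marino-Winkert \cite{MW}. Ho-Kim-Winkert-Zhang \cite{HKWZ} proved boundedness for critical variable exponents. They assume that $p$ is log-H\"older continuous for \eqref{D}, and that $p\in W^{1,\gamma}(\Omega)$ with $\gamma>N$ for \eqref{N}. If $\max p\ge N$, they admit only powers with bounded exponent. For \eqref{N}, they obtain H\"older continuity on $\cl$ provided that the trace of the solution is already known to be H\"older continuous.

The method of \cite{HKWZ} has since been carried over to other structures. Ho-Winkert \cite{HW} deal with double phase problems and Ho-Kim-Winkert \cite{HKW} with logarithmic double phase Dirichlet problems. In the critical case both papers assume Lipschitz coefficients and Lipschitz exponents with $p\le q<N$ and $q/p<1+1/N$. Missaoui-Bahrouni-Ounaies \cite{MBO} consider general $\ph$ with indices $1<g^-\le g^+<N$. They require the indices of the nonlinearities to lie between $g^+$ and the critical exponents of $g^-$. For \eqref{N} they impose a Lipschitz-type condition in $x$ and leave boundary continuity aside. When $\ph$ does not depend on $x$, Barletta-Cianchi-Marino \cite{BCM} reach the growth given by the optimal Orlicz-Sobolev embeddings. For constant exponents, Morrey data were studied by Byun-Palagachev-Shin \cite{BPS} and Palagachev-Softova \cite{PS}.

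In this paper the dependence of $\ph$ on $x$ is restricted only by the condition (A1) of Harjulehto-H\"ast\"o \cite{HH}. Let $N'=N/(N-1)$ and let $\Phi(x,\cdot)$ be the inverse of
\[
s\mapsto\bigg(\int_1^s\Big(\frac{\ph^{-1}(x,\tau)}{\tau}\Big)^{N'}\diff\tau\bigg)^{1/N'}.
\]
For large arguments, this is a form of the sharp Sobolev conjugate of Cianchi-Diening \cite{CD}. We prove the following.
\begin{enumerate}[label=(\alph*),leftmargin=2em]
\item Weak solutions are bounded if $s\,\cB$ grows at most like $\Phi(x,\lambda|s|)$ and $s\,\cC$ at most like $\Phi(x,\lambda|s|)^{1/N'}$, with any $\lambda>0$ (Theorems \ref{thm.D} and \ref{thm.N}). There is no upper bound on the growth of $\ph$. Only the boundary term requires the lower index of $\ph$ to exceed one. Gradient terms and Morrey coefficients, each with its own critical growth, are included.
\item If $\ph$ is doubling and its lower index exceeds one, then under natural growth conditions the solutions of both problems belong to $C^{0,\alpha}(\cl)$ (Theorem \ref{thm.H}). Nothing is assumed about the trace.
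\item For $\ph(x,t)=t^{p(x)}$, condition (A1) is log-H\"older continuity, and
\begin{equation}\label{Phi.p}
\Phi(x,t)=\big(1+\delta(x)t^{N'}\big)_+^{1/\delta(x)},\qquad\delta(x)=\frac{N-p(x)}{(N-1)p(x)}.
\end{equation}
This function behaves like $t^{p^*(x)}$ where $p(x)<N$, is to be read as $\exp(t^{N'})$ where $p(x)=N$, and is infinite for large $t$ where $p(x)>N$. In this class, (a) is optimal in two respects, for each of the two problems. It fails for every modulus of continuity that is not log-H\"older (Theorem \ref{thm.mod}). It also fails if the constant $\lambda$ is replaced by a function of $|s|$ that tends to infinity, however slowly (Theorem \ref{thm.growth}).
\end{enumerate}

The proofs rest on one modular Sobolev inequality with respect to measures on $\cl$, Proposition \ref{prop.key}. It takes the place of the embedding theorems and of the localization of the exponents used in \cite{HKWZ}. The form of this inequality, with the $N$-th root of the energy inside the conjugate, and its use in De Giorgi's iteration come from the $x$-independent theory of Cianchi \cite{C97,C10} and from \cite{BCM}. Like Cianchi-Diening \cite{CD}, who treat Lebesgue measure, we combine a weak-type estimate for Riesz potentials with Maz'ya's truncation argument \cite{M}. The potential is split as in Hedberg \cite{He}, and for powers the inequality goes back to Adams \cite{A}. Our contribution here is a covering argument that works for lower-dimensional measures under (A1) alone and at every scale. The oscillation estimate follows the scheme of De Giorgi as presented by Lady\v{z}enskaja-Ural'ceva \cite{LU}.

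Some neighbouring results are not covered by ours. Interior H\"older continuity of quasiminimizers under (A1) is due to Harjulehto-H\"ast\"o-Toivanen \cite{HHT} and Harjulehto-H\"ast\"o-Lee \cite{HHL}. For solutions that are known to be bounded, other conditions can replace (A1), see \cite{HHL,HKW}, and Fan \cite{F} proved global $C^{1,\alpha}$-regularity for variable exponents and smoother data. Adamadze-Balci-Diening \cite{ABD} obtained local boundedness for the $p(\cdot)$-Laplacian under a Muckenhoupt condition, which is not a condition on the modulus of continuity.

Section \ref{sec2} introduces the hypotheses on $\ph$ and proves the modular inequality. Boundedness is shown in Section \ref{sec3} for \eqref{D} and in Section \ref{sec4} for \eqref{N}. Section \ref{sec5} treats H\"older continuity, and Section \ref{sec6} contains the counterexamples.

\section{Preliminaries and Notations}\label{sec2}

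We write $t_+=\max\{t,0\}$, $|S|$ for Lebesgue measure and $\sigma$ for the surface measure on $\Gamma$. Sobolev functions are defined on $\Gamma$ by their traces, so sets such as $\{u>k\}$ are subsets of $\cl$. Once a centre $x_0\in\cl$ is fixed, we put $B_R=B_R(x_0)$ and $\Omega_R=\Omega\cap B_R$. The letter $C$ stands for positive constants depending only on the data.

Our basic hypothesis is the following.
\begin{enumerate}[leftmargin=4em]
\item[H($\ph$1):] The function $\ph\colon\cl\times[0,\infty)\to[0,\infty)$ is Borel in $x$, convex in $t$, and vanishes exactly for $t=0$. There are $L\ge1$ and $m\in[1,N)$ such that its inverse with respect to $t$ satisfies, for all $x,y\in\cl$,
\begin{align*}
\text{(i)}\quad&\ph^{-1}(x,s)\le L\ph^{-1}(y,s)&&\text{if }1\le s\le|x-y|^{-N},\\
\text{(ii)}\quad&\ph^{-1}(x,\theta s)\le L\theta^{1/m}\ph^{-1}(x,s)&&\text{if }s,\theta\ge1.
\end{align*}
\end{enumerate}
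Part (i) is condition (A1). Since $\ph^{-1}(x,\cdot)$ is concave and increasing,
\begin{equation}\label{conc}
\ph^{-1}(x,s)\le\max\{1,s/\tau\}\,\ph^{-1}(x,\tau)\quad\text{for }s\ge0,\ \tau>0.
\end{equation}
Thus (ii) always holds with $m=1$, and it only serves to name a lower index. We put $m^*=Nm/(N-m)$. Applying (i) with $s=1$ along chains of points gives $C^{-1}\le\ph^{-1}(x,1)\le C$. Together with \eqref{conc} and (i), this yields for every $b\ge1$
\begin{equation}\label{A1}
\ph^{-1}(x,s)\le C(b)\,\ph^{-1}(y,s)\quad\text{if }1\le s\le b|x-y|^{-N}.
\end{equation}
The energy classes are
\[
V=\Big\{u\in W^{1,1}(\Omega):\int_\Omega\ph(x,|\nabla u|)\diff x<\infty\Big\},\qquad V_0=V\cap W^{1,1}_0(\Omega).
\]

For $s\ge\Lambda\ge1$ and $t\ge0$ we define
\begin{align*}
\Theta_\Lambda(x,s)&=\bigg(\int_\Lambda^s\Big(\frac{\ph^{-1}(x,\tau)}{\tau}\Big)^{N'}\diff\tau\bigg)^{1/N'},\\
\Phi_\Lambda(x,t)&=\sup\{s\ge\Lambda:\Theta_\Lambda(x,s)\le t\}\in[\Lambda,\infty].
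\end{align*}
Thus $\Phi_\Lambda(x,t)\ge s$ if and only if $\Theta_\Lambda(x,s)\le t$. We abbreviate $\Theta=\Theta_1$ and $\Phi=\Phi_1$. Values $\Lambda>1$ are needed only in Section \ref{sec5}.

\begin{example}\label{ex}
(a) Let $\ph(x,t)=t^{p(x)}$, where $p\colon\cl\to[1,\infty)$ is log-H\"older continuous, that is, $|p(x)-p(y)|\le C/|\log|x-y||$ for $|x-y|<1/2$. Write $p^-=\min p$ and $p^+=\max p$. Then H($\ph$1) holds for every $m\in[1,N)$ with $m\le p^-$. We have $\Theta(x,s)^{N'}=\int_1^s\tau^{\delta(x)-1}\diff\tau$, which gives \eqref{Phi.p}. If $r$ is a bounded function with $1\le r\le p^*$, then $\delta\le N'/r$. Hence $\Theta(x,s)\le Cs^{1/r(x)}$ and
\begin{equation}\label{powers}
t^{r(x)}\le C\,\Phi(x,t)\quad\text{for all }x\in\cl,\ t\ge0.
\end{equation}

(b) Let $\ph(x,t)=t^{p(x)}+a(x)t^{q(x)}$ with log-H\"older exponents $1\le p\le q$, with $0\le a\in C^{0,\beta}(\cl)$, and with $q/p\le1+\beta/N$. If $1\le\ph(y,t)\le|x-y|^{-N}$, then
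\[
t^{p(x)}\le Ct^{p(y)},\qquad t^{q(x)}\le Ct^{q(y)},\qquad|x-y|^\beta t^{q(y)}\le t^{p(y)}.
\]
So $\ph(x,t)\le C\ph(y,t)$, and H($\ph$1) holds with $m$ as in (a). If $q^+<N$, then $\Theta(x,s)\le C\min\{s^{1/p^*},a^{-1/q}s^{1/q^*}\}$. Hence the critical function $t^{p^*}+a^{q^*/q}t^{q^*}$ of \cite{HW} is at most $2\Phi(x,Ct)$.
\end{example}

\begin{lemma}\label{lem.Theta}
Let H($\ph$1) hold and let $s\ge2\Lambda\ge2$. With constants independent of $x$, $s$ and $\Lambda$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\tau^{-1/N}\ph^{-1}(x,\tau)\le4\,\Theta_\Lambda(x,s)$ for $\Lambda\le\tau\le s$;
\item $\Theta_\Lambda(x,\theta s)\le C\theta^{1/m^*}\Theta_\Lambda(x,s)$ for $\theta\ge1$;
\item $\Theta_\Lambda(x,s)\le N\Lambda^{-1/N}\ph^{-1}(x,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\tau'=\min\{\tau,s/2\}$. The interval $[\tau',2\tau']\subset[\Lambda,s]$ has length at least $\tau/2$, and by \eqref{conc} its points $z$ satisfy $\ph^{-1}(x,z)/z\ge\ph^{-1}(x,\tau)/(2\tau)$.

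(ii) We use H($\ph$1)(ii) and $1+(1/m-1)N'=N'/m^*>0$ to get
\[
\int_s^{\theta s}\Big(\frac{\ph^{-1}(x,\tau)}{\tau}\Big)^{N'}\diff\tau\le C\big(\theta^{1/m^*}s^{-1/N}\ph^{-1}(x,s)\big)^{N'},
\]
and then apply (i).

(iii) This follows from $\ph^{-1}(x,\tau)\le\ph^{-1}(x,s)$ and $\int_\Lambda^\infty\tau^{-N'}\diff\tau=(N-1)\Lambda^{-N'/N}$.
\end{proof}

We call a nonnegative $v\in W^{1,1}(\Omega)$ \emph{pinned in $B_R$} if $v$ vanishes on at least half of $\Omega_R$, or if $v\in W_0^{1,1}(\Omega)$ and $B_R\cap\Gamma\ne\emptyset$. In that case the truncations $\min\{(v-k)_+,l\}$ with $k,l\ge0$ are pinned too.

\begin{lemma}\label{lem.Riesz}
There are $R_0\in(0,1]$, $\kappa\ge2$ and $C_0$, depending only on $\Omega$, such that for $x_0\in\cl$ and $R\le R_0$ we have $|\Omega_R|\ge R^N/C_0$, and every $v$ pinned in $B_R$ satisfies
\begin{equation}\label{Riesz}
v(x)\le C_0\int_{\Omega_{\kappa R}}\frac{|\nabla v(y)|}{|x-y|^{N-1}}\diff y
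\end{equation}
for a.a.\ $x\in\Omega_R$ and for $\sigma$-a.a.\ $x\in\Gamma\cap B_R$.
\end{lemma}

\begin{proof}
The measure bound follows from the interior cone property. By \cite[Lemma 7.16]{GT}, if $O$ is a bounded convex domain and $w\in W^{1,1}(O)$ vanishes on $S\subset O$, then
\[
|w(x)|\le\frac{(\operatorname{diam}O)^N}{N|S|}\int_O\frac{|\nabla w(y)|}{|x-y|^{N-1}}\diff y\quad\text{a.e.\ in }O.
\]
If $B_R\subset\Omega$, take $O=B_R$. Now let $B_R$ meet $\Gamma$. If $v\in W^{1,1}_0(\Omega)$, extend it by zero and take $O=B_{2R}$ and $S=B_{2R}\setminus\Omega$, so that $|S|\ge R^N/C$. Otherwise flatten $\Gamma$ by one of finitely many bi-Lipschitz charts. Take for $O$ the intersection of the half-space with a ball of radius $CR$ that contains the image of $\Omega_R$. Its preimage lies in $\Omega_{\kappa R}$ for a suitable $\kappa$. This proves \eqref{Riesz} a.e.\ in $\Omega_R$.

At $\sigma$-a.a.\ $x\in\Gamma$, the trace is the limit of the averages of $v$ over $\Omega\cap B_\rho(x)$ as $\rho\to0$. The corresponding averages of $|\cdot-y|^{1-N}$ are at most $C|x-y|^{1-N}$. So \eqref{Riesz} extends to $\Gamma\cap B_R$ with a larger constant.
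\end{proof}

For $0<d\le N$, let $\cM_d$ be the set of measures $\mu=g\diff x+g_0\diff\sigma$ on $\cl$, with $g,g_0\ge0$, such that
\[
[\mu]:=\sup_{x\in\R^N,\ r>0}r^{-d}\mu(B_r(x))<\infty.
\]
We have $\diff x\in\cM_N$, $\diff\sigma\in\cM_{N-1}$, and $\cM_d\subset\cM_{d'}$ for $d'\le d$. The next proposition is our main tool.

\begin{proposition}\label{prop.key}
Let H($\ph$1) hold, let $N-m<d\le N$ and $\mu\in\cM_d$. There are constants $K$ and $C$, depending only on $\Omega$, $\ph$, $m$ and $d$, with the following property. Let $x_0\in\cl$, $R\le R_0$, $1\le\Lambda\le R^{-N}$ and $0<E\le1$. If $v$ is pinned in $B_R$ and
\[
\int_{\Omega_{\kappa R}\cap\{v>0\}}\big(\ph(x,|\nabla v|)+\Lambda\big)\diff x\le E,
\]
then $U(x)=\Phi_\Lambda\big(x,v(x)/(KE^{1/N})\big)$ satisfies
\[
\int_{B_R\cap\{U\ge2\Lambda\}}U^{d/N}\diff\mu\le C[\mu]E^{d/N}.
\]
\end{proposition}

\begin{proof}
For $j\in\mathbb Z$ let $h_j=\ph(\cdot,|\nabla v|)+\Lambda$ on $\Omega_{\kappa R}\cap\{2^j<v\le2^{j+1}\}$ and $h_j=0$ elsewhere. Then $\sum_j\int h_j\diff y\le E$. We apply \eqref{Riesz} to $\min\{(v-2^j)_+,2^j\}$. After discarding a $\mu$-null set, every $x\in B_R\cap\cl$ with $v(x)>2^{j+1}$ satisfies
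\begin{equation}\label{Ij}
2^j\le C_0I_j(x),\qquad I_j(x):=\int_{\Omega_{\kappa R}}\frac{\ph^{-1}(y,h_j(y))}{|x-y|^{N-1}}\diff y.
\end{equation}

\textbf{Claim 1:} There is $K_1$ with the following property. Let $x\in B_R\cap\cl$, $s\ge2\Lambda$ and $r=(E/s)^{1/N}$. If
\begin{equation}\label{density}
\int_{B_\rho(x)}h_j\diff y\le E(\rho/r)^d\quad\text{for all }0<\rho\le r,
\end{equation}
then $I_j(x)\le K_1E^{1/N}\Theta_\Lambda(x,s)$.

Write $h=h_j$, $T=\Theta_\Lambda(x,s)$ and $\rho=|x-y|$. We compare $h(y)$ with the threshold
\[
\tau(y)=\begin{cases}s(r/\rho)^{N-d}&\text{if }\rho<r,\\ \max\{\Lambda,E\rho^{-N}\}&\text{if }\rho\ge r.\end{cases}
\]
Since $sr^N=E\le1$, $\Lambda\le R^{-N}$ and $\rho\le2\kappa R$, we have $\Lambda\le\tau(y)\le(2\kappa)^N\rho^{-N}$. Hence \eqref{A1} gives
\begin{equation}\label{freeze}
\ph^{-1}(y,z)\le C\ph^{-1}(x,z)\quad\text{for }1\le z\le\tau(y).
\end{equation}
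Note also that $\tau(y)\le s$ if $\rho\ge r$. We split $I_j(x)$ into three parts.

\emph{The set $\{\rho<r\}$.} By \eqref{conc}, \eqref{freeze} and H($\ph$1)(ii),
\[
\ph^{-1}(y,h)\le C(r/\rho)^{(N-d)/m}\ph^{-1}(x,s)\,(1+h/\tau).
\]
On the annulus $\{2^{-i-1}r\le\rho<2^{-i}r\}$ we have $\tau\ge2^{i(N-d)}s$. By \eqref{density}, the integral of $1+h/\tau$ over this annulus is at most $C(2^{-i}r)^N$. So this part of $I_j(x)$ is at most
\[
Cr\ph^{-1}(x,s)\sum_{i\ge0}2^{-i(1-(N-d)/m)}\le CE^{1/N}T,
\]
because $d>N-m$ and by Lemma \ref{lem.Theta}(i).

\emph{The set $\{\rho\ge r,\ h>\tau\}$.} Here $\rho^{1-N}\le(\tau/E)^{1-1/N}$. By \eqref{conc}, \eqref{freeze} and Lemma \ref{lem.Theta}(i),
\[
\rho^{1-N}\ph^{-1}(y,h)\le CE^{1/N-1}\tau^{-1/N}\ph^{-1}(x,\tau)\,h\le CE^{1/N-1}T\,h.
\]
The integral of the right-hand side is at most $CE^{1/N}T$.

\emph{The set $\{\rho\ge r,\ 0<h\le\tau\}$.} It is covered by the sets $S_i=\{s_i\le h<2s_i\}$, where $s_i=2^i\Lambda$, $i\ge0$ and $s_i\le s$. We have $\int_{S_i}\rho^{1-N}\diff y\le C|S_i|^{1/N}$ and $\sum_is_i|S_i|\le E$. By \eqref{freeze}, \eqref{conc} and H\"older's inequality, this part is at most
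\begin{align*}
C\sum_i\ph^{-1}(x,s_i)|S_i|^{1/N}&\le CE^{1/N}\Big(\sum_i\big(s_i^{-1/N}\ph^{-1}(x,s_i)\big)^{N'}\Big)^{1/N'}\\
&\le CE^{1/N}\Theta_\Lambda(x,2s)\le CE^{1/N}T.
\end{align*}
In the last line we compared the $i$-th term with the integral over $[s_i,2s_i]$ and used Lemma \ref{lem.Theta}(ii). Claim 1 follows.

By \eqref{A1} there is $K_2\ge1$ such that
\begin{equation}\label{Theta.A1}
\Theta_\Lambda(x,s)\le K_2\Theta_\Lambda(z,s)\quad\text{if }\Lambda\le s\le5^N|x-z|^{-N}.
\end{equation}
We fix $K=8C_0K_1K_2$ and put $F_j=B_R\cap\{2^{j+1}<v\le2^{j+2}\}\cap\{U\ge2\Lambda\}$.

\textbf{Claim 2:} For all $j\in\mathbb Z$ and $n\ge2\Lambda$,
\[
\int_{F_j}\min\{n,U\}^{d/N}\diff\mu\le5^d[\mu]E^{d/N-1}\int h_j\diff y.
\]

Let $t=2^{j-1}/(C_0K_1E^{1/N})$, so that $U\le\Phi_\Lambda(\cdot,t/K_2)$ on $F_j$. For $x\in F_j$ set $s_x=\min\{n,\Phi_\Lambda(x,t)\}$. Then $s_x\ge2\Lambda$ and $\Theta_\Lambda(x,s_x)\le t$. If \eqref{density} held with $s=s_x$, then \eqref{Ij} and Claim 1 would give $2^j\le2^{j-1}$. Hence there is a radius $\rho_x\le(E/s_x)^{1/N}$ with
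\begin{equation}\label{heavy}
s_x^{d/N}\rho_x^d\le E^{d/N-1}\int_{B_{\rho_x}(x)}h_j\diff y.
\end{equation}
Moreover,
\begin{equation}\label{spread}
\min\{n,U(z)\}\le s_x\quad\text{for all }z\in F_j\cap B_{5\rho_x}(x).
\end{equation}
This is clear if $s_x=n$. Otherwise $\Theta_\Lambda(x,s_x)=t$. As $s_x\le\rho_x^{-N}\le5^N|x-z|^{-N}$, estimate \eqref{Theta.A1} gives $\Theta_\Lambda(z,s_x)\ge t/K_2$. Since $\Theta_\Lambda(z,\cdot)$ is strictly increasing, $U(z)\le\Phi_\Lambda(z,t/K_2)\le s_x$.

Vitali's covering lemma provides countably many disjoint balls $B_{\rho_{x_i}}(x_i)$ whose fivefold enlargements cover $F_j$. By \eqref{spread},
\[
\int_{F_j}\min\{n,U\}^{d/N}\diff\mu\le[\mu]\sum_is_{x_i}^{d/N}(5\rho_{x_i})^d,
\]
and \eqref{heavy} yields Claim 2. It remains to let $n\to\infty$ and to sum over $j$, noting that $U\ge2\Lambda$ implies $v>0$.
\end{proof}

We will use the proposition in the following form, in which the exponent $d/(N-m)$ is larger than one.

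\begin{corollary}\label{cor.key}
In the situation of Proposition \ref{prop.key} there are $\eps_0\in(0,1)$ and $C$, depending only on $\Omega$, $\ph$, $m$, $d$ and $[\mu]$, such that the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $a>0$ and $a^NE\le\eps_0$, then $W=\Phi_\Lambda(\cdot,av)$ satisfies
\[
\int_{B_R\cap\{W\ge2\Lambda\}}W^{d/N}\diff\mu\le C(a^mE)^{\frac d{N-m}}.
\]
\item If $E=Y\Lambda R^N$, $b>0$ and $b^NY\le\eps_0$, then $W=\ph(\cdot,bv/R)$ satisfies
\[
\int_{B_R\cap\{W\ge2\Lambda\}}W^{d/N}\diff\mu\le C(b^mY)^{\frac d{N-m}}\Lambda^{d/N}R^d.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $C_1$ be the constant of Lemma \ref{lem.Theta}(ii) and put $\theta=(C_1KaE^{1/N})^{-m^*}$. Then $\theta\ge1$ if $\eps_0$ is small. For finite $s$ with $2\Lambda\le s\le W(x)$ we get
\[
\Theta_\Lambda(x,\theta s)\le C_1\theta^{1/m^*}av(x)=v(x)/(KE^{1/N}).
\]
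Thus $U\ge\theta W$ on $\{W\ge2\Lambda\}$. The integral is therefore at most $C(E/\theta)^{d/N}$, which is the asserted bound.

(ii) Take $a=Nb/(R\Lambda^{1/N})$. By Lemma \ref{lem.Theta}(iii), $W\le\Phi_\Lambda(\cdot,av)$ on $\{W\ge2\Lambda\}$. Since $a^NE=N^Nb^NY$ and $a^mE=N^mb^mY(\Lambda R^N)^{1-m/N}$, the assertion follows from (i) after decreasing $\eps_0$.
\end{proof}

The last tool is the usual lemma on geometric convergence, which is immediate by induction.

\begin{lemma}\label{lem.rec}
Let $C,\eps,\beta>0$ and $b>1$. Suppose that $Z_j\ge0$ and that $Z_{j+1}\le Cb^jZ_j^{1+\beta}$ whenever $Z_j\le\eps$. If $Z_0\le\min\{\eps,C^{-1/\beta}b^{-1/\beta^2}\}$, then $Z_j\le b^{-j/\beta}Z_0$ for all $j\ge0$.
\end{lemma}

\section{The boundedness of solutions for the Dirichlet problem}\label{sec3}

A \emph{critical majorant on $\Omega$} is a finite sum of functions of the form
\begin{equation}\label{majorant}
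g(x)\,\Phi(x,\lambda t)^{d/N},\qquad\lambda>0,\quad N-m<d\le N,\quad g\diff x\in\cM_d,
\end{equation}
where $0\cdot\infty=0$. The main case is $d=N$ with constant $g$. Since $\Phi\ge1$, constants are included. One may also take $g\in L^r(\Omega)$ with $r>N/m$ and $d=N-N/r$. Another choice is $g=|x|^{-\beta}$ with $0\le\beta<m$ and $d=N-\beta$, which for $\ph=t^p$ and $p<N$ gives the critical Hardy-Sobolev term. Our assumptions on \eqref{D} read as follows.
\begin{enumerate}[leftmargin=4em]
\item[H(D):] There are constants $a_1>a_2\ge0$, $s_0\ge1$ and a critical majorant $G$ on $\Omega$ such that
\begin{align*}
\text{(A)}\quad&\cA(x,s,\xi)\cdot\xi\ge a_1\ph(x,|\xi|)-G(x,|s|),\\
\text{(B)}\quad&\cB(x,s,\xi)\,s\le a_2\ph(x,|\xi|)+G(x,|s|)
\end{align*}
for a.a.\ $x\in\Omega$, all $|s|\ge s_0$ and all $\xi\in\R^N$.
\end{enumerate}
By a weak solution of \eqref{D} we mean $u\in V_0$ such that
\begin{equation}\label{weak.D}
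\int_\Omega\cA(x,u,\nabla u)\cdot\nabla\zeta\diff x=\int_\Omega\cB(x,u,\nabla u)\zeta\diff x
\end{equation}
for all $\zeta\in V_0\cap L^\infty(\Omega)$, both integrands being integrable. In Sections \ref{sec3}--\ref{sec5} we test only with bounded Lipschitz functions of $u$ multiplied by Lipschitz cut-off functions. The results therefore also apply to weak solutions in the sense of \cite{HKWZ}.

\begin{theorem}\label{thm.D}
Under H($\ph$1) and H(D), every weak solution $u$ of \eqref{D} belongs to $L^\infty(\Omega)$. More precisely, there are $k_*,\eps>0$, depending only on the data, such that
\begin{equation}\label{estimate}
\|u\|_{L^\infty(\Omega)}\le2k\quad\text{if }k\ge k_*\text{ and }\int_{\{|u|>k\}}\big(\ph(x,|\nabla u|)+1\big)\diff x\le\eps.
\end{equation}
\end{theorem}

\begin{proof}
Put $E(k)=\int_{\{u>k\}}(\ph(x,|\nabla u|)+1)\diff x$.

\textbf{Claim 1:} There are $\lambda\ge1$ and finitely many $d_i\in(N-m,N]$ and $\mu_i\in\cM_{d_i}$, determined by the data, such that
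\begin{equation}\label{energy}
E(k)\le\sum_i\int_{\{u>k\}}\Phi(x,\lambda u)^{d_i/N}\diff\mu_i\quad\text{for all }k\ge s_0.
\end{equation}

Take $\zeta=\min\{(u-k)_+,n\}$ in \eqref{weak.D}. On $\{u>k\}$ we have $0\le\zeta/u\le1$, so (B) gives $\cB\zeta\le a_2\ph(x,|\nabla u|)+G(x,u)$ there. With (A) we obtain
\[
a_1\int_{\{k<u<k+n\}}\ph(x,|\nabla u|)\diff x\le a_2\int_{\{u>k\}}\ph(x,|\nabla u|)\diff x+2\int_{\{u>k\}}G(x,u)\diff x.
\]
We let $n\to\infty$ and absorb the first term on the right, which is finite. Adding $|\{u>k\}|\le\int_{\{u>k\}}\Phi(x,u)\diff x$ gives \eqref{energy}.

Let $k_*=\max\{s_0,\sup_x\Theta(x,2)\}$ and $k\ge k_*$. For $j\ge0$ define
\[
k_j=k(2-2^{-j}),\qquad v_j=(u-k_j)_+,\qquad\lambda_j=2^{j+2}\lambda,\qquad Z_j=\lambda_j^NE(k_j),
\]
and let $\beta=\min_id_i/(N-m)-1>0$.

\textbf{Claim 2:} There are $C$ and $\eps_1>0$, independent of $u$, $k$ and $j$, such that $Z_{j+1}\le C2^{Nj}Z_j^{1+\beta}$ whenever $Z_j\le\eps_1$.

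We may assume $Z_j>0$. Cover $\cl$ by finitely many balls of radius $R_0$ centred in $\cl$. Since $|\{v_j>0\}|\le E(k_j)\le Z_j$, the function $v_j$ is pinned in each of them if $\eps_1$ is small. On $\{u>k_{j+1}\}$ we have $k_*\le u\le2^{j+2}v_j$, and therefore
\[
2\le\Phi(x,\lambda u)\le\Phi(x,\lambda_jv_j).
\]
We use \eqref{energy} at the level $k_{j+1}$. In each ball and for each $\mu_i$ we apply Corollary \ref{cor.key}(i) with $\Lambda=1$, $a=\lambda_j$ and $E=E(k_j)$. This gives
\[
E(k_{j+1})\le C\sum_i\big(\lambda_j^mE(k_j)\big)^{\frac{d_i}{N-m}}\le CZ_j^{1+\beta},
\]
because $\lambda_j^mE(k_j)\le Z_j\le1$. Claim 2 follows.

If $E(k)\le\eps$ with $\eps$ small, Lemma \ref{lem.rec} shows that $Z_j\to0$. As $|\{u>2k\}|\le Z_j$, we get $u\le2k$ a.e. The function $-u$ solves the problem with $-\cA(x,-s,-\xi)$ and $-\cB(x,-s,-\xi)$, which satisfy H(D) too. This proves \eqref{estimate}. Its condition holds for large $k$ since $u\in V$.
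\end{proof}

\begin{remark}
One cannot allow $a_2>a_1$. Let $N\ge3$ and $a>1$. Then $u=|x|^{(2-N)/(1+a)}-1$ is an unbounded $W_0^{1,2}$-solution of $-\Delta u=a|\nabla u|^2/(1+|u|)$ in the unit ball.
\end{remark}

\section{The boundedness of solutions for the Neumann problem}\label{sec4}

A \emph{critical majorant on $\Gamma$} is defined as in \eqref{majorant}, with $g\diff\sigma\in\cM_d$ in place of $g\diff x\in\cM_d$. If $m>1$, we may take $d=N-1$ and $g$ constant, which gives $C\Phi(x,\lambda t)^{1/N'}$. We may also take $g\in L^r(\Gamma)$ with $r>(N-1)/(m-1)$ and $d=(N-1)(1-1/r)$. For \eqref{N} we assume:
\begin{enumerate}[leftmargin=4em]
\item[H(N):] H(D) holds, and there is a critical majorant $G_\Gamma$ on $\Gamma$ such that
\[
\text{(C)}\quad\cC(x,s)\,s\le G_\Gamma(x,|s|)
\]
for $\sigma$-a.a.\ $x\in\Gamma$ and all $|s|\ge s_0$.
\end{enumerate}
A weak solution of \eqref{N} is a function $u\in V$ such that
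\begin{equation}\label{weak.N}
\int_\Omega\cA(x,u,\nabla u)\cdot\nabla\zeta\diff x=\int_\Omega\cB(x,u,\nabla u)\zeta\diff x+\int_\Gamma\cC(x,u)\zeta\diff\sigma
\end{equation}
for all $\zeta\in V\cap L^\infty(\Omega)$, all three integrands being integrable.

\begin{theorem}\label{thm.N}
Under H($\ph$1) and H(N), every weak solution of \eqref{N} belongs to $L^\infty(\Omega)\cap L^\infty(\Gamma)$ and satisfies \eqref{estimate}, with $k_*$ and $\eps$ depending only on the data.
\end{theorem}

\begin{proof}
For $k\ge s_0$ take $\zeta=\min\{(u-k)_+,n\}$ in \eqref{weak.N}. By (C), $\cC(x,u)\zeta\le G_\Gamma(x,u)$ on $\Gamma\cap\{u>k\}$. Treating the other terms as before and letting $n\to\infty$, we find
\[
(a_1-a_2)\int_{\{u>k\}}\ph(x,|\nabla u|)\diff x\le2\int_{\{u>k\}}G(x,u)\diff x+\int_{\Gamma\cap\{u>k\}}G_\Gamma(x,u)\diff\sigma.
\]
Hence \eqref{energy} holds, with some of the measures $\mu_i$ now carried by $\Gamma$. The remainder of the proof of Theorem \ref{thm.D} used only \eqref{energy} and $u\in V$. The same applies to $-u$, so \eqref{estimate} follows. Finally, $\|u\|_{L^\infty(\Gamma)}\le\|u\|_{L^\infty(\Omega)}$.
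\end{proof}

\section{The H\"older continuity}\label{sec5}

We now add a doubling condition and natural growth conditions for bounded values of $s$. Let $\tilde\ph(x,t)=\sup_{z\ge0}(tz-\ph(x,z))$.
\begin{enumerate}[leftmargin=4em]
\item[H($\ph$2):] H($\ph$1) holds with $m>1$, and there is $Q>1$ such that $\ph(x,\theta t)\le L\theta^Q\ph(x,t)$ for all $x\in\cl$, $t\ge0$ and $\theta\ge1$.
\item[H(A):] For every $M>0$ there are $c_1,c_2>0$, $d\in(N-m,N]$ and $g\diff x+g_0\diff\sigma\in\cM_d$ such that, for a.a.\ $x$, all $|s|\le M$ and all $\xi\in\R^N$,
\begin{align*}
\cA(x,s,\xi)\cdot\xi&\ge c_1\ph(x,|\xi|)-g(x),\\
\tilde\ph\big(x,c_1|\cA(x,s,\xi)|\big)+|\cB(x,s,\xi)|&\le c_2\ph(x,|\xi|)+g(x),
\end{align*}
and, in the case of \eqref{N}, $|\cC(x,s)|\le g_0(x)$.
\end{enumerate}
No relation between $Q$ and $m$ or $N$ is required.

\begin{theorem}\label{thm.H}
Under H($\ph$2) and H(A), every bounded weak solution of \eqref{D} or \eqref{N} belongs to $C^{0,\alpha}(\cl)$ for some $\alpha\in(0,1)$. If also H(D), respectively H(N), holds, then this is true for every weak solution.
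\end{theorem}

The proof takes three lemmas. In these, $u$ is a weak solution with $|u|\le M$, we put $\mu=(1+g)\diff x+g_0\diff\sigma\in\cM_d$, and constants may depend on $M$. All three lemmas apply to $-u$ as well. We begin with a Caccioppoli inequality.

\begin{lemma}\label{lem.Cac}
Let $k\ge-M$ and let $\eta\colon\R^N\to[0,1]$ be Lipschitz. In the case of \eqref{D}, assume that $k\ge0$ or that $\eta=0$ on $\Gamma$. Then, with $A=\{u>k\}\cap\{\eta>0\}$,
\[
\int_A\eta^Q\ph(x,|\nabla u|)\diff x\le C\int_A\ph\big(x,(u-k)|\nabla\eta|\big)\diff x+C\mu(A).
\]
\end{lemma}

\begin{proof}
Let $w=(u-k)_+\le2M$ and $\lambda=(c_2+1)/c_1$, and test with $\zeta=(e^{\lambda w}-1)\eta^Q$. Since $e^{\lambda w}-1\le Cw$, hypothesis H(A) gives
\[
(\lambda c_1-c_2)\int_Ae^{\lambda w}\eta^Q\ph(x,|\nabla u|)\diff x\le C\int_Ac_1|\cA|\,\eta^{Q-1}w|\nabla\eta|\diff x+C\mu(A).
\]
For $\eps\in(0,1)$, Young's inequality and H($\ph$2) show that on $A\cap\Omega$
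\begin{align*}
c_1|\cA|\,\eta^{Q-1}w|\nabla\eta|&\le\eps\eta^Q\Big[\tilde\ph(x,c_1|\cA|)+\ph\Big(x,\frac{w|\nabla\eta|}{\eps\eta}\Big)\Big]\\
&\le\eps c_2\eta^Q\ph(x,|\nabla u|)+g+L\eps^{1-Q}\ph(x,w|\nabla\eta|).
\end{align*}
For small $\eps$ the first term can be absorbed.
\end{proof}

Fix $x_0\in\cl$ and $R\le R_0$. We call $v=(u-k)_+$ \emph{admissible in $B_R$} if $|k|\le M$, if $v$ is pinned in $B_R$ and if, in the case of \eqref{D}, either $k=0$ or $B_{2\kappa R}\cap\Gamma=\emptyset$. Lemma \ref{lem.Cac} then applies at all levels $k+l$ with $l\ge0$ and for all $\eta$ vanishing outside $B_{2\kappa R}$. By \eqref{A1} and H($\ph$2),
\begin{equation}\label{comp}
C^{-1}\Lambda\le\ph\big(x,\ph^{-1}(x_0,\Lambda)\big)\le C\Lambda\quad\text{for }x\in\cl\cap B_{2\kappa R},\ 1\le\Lambda\le R^{-N}.
\end{equation}

\begin{lemma}\label{lem.DG}
There is $\eps_*\in(0,1)$ with the following property. If $v$ is admissible in $B_R$, $l\ge0$, $1\le\Lambda\le R^{-N}$ and
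\begin{equation}\label{small}
R^d+\int_{\Omega_R\cap\{v>l\}}\Big[\ph\Big(x,\frac{v-l}R\Big)+\Lambda\Big]\diff x\le\eps_*\Lambda R^N,
\end{equation}
then $v\le l+R\ph^{-1}(x_0,\Lambda)$ a.e.\ in $\Omega_{R/2}$.
\end{lemma}

\begin{proof}
Put $h=R\ph^{-1}(x_0,\Lambda)$, $l_j=l+h(1-2^{-j})$, $r_j=(1+2^{-j})R/2$, $A_j=B_{r_j}\cap\{v>l_j\}$ and
\[
X_j=\frac1{\Lambda R^N}\bigg(\int_{A_j}\Big[\ph\Big(x,\frac{v-l_j}R\Big)+\Lambda\Big]\diff x+\mu(A_j)\bigg).
\]
Then $X_0\le C\eps_*$. It suffices to show that $X_j\to0$, and we may assume that all $X_j$ are positive. Choose cut-off functions with $\eta_j=1$ on $B_{r_{j+1}}$, $\eta_j=0$ outside $B_{r_j}$ and $|\nabla\eta_j|\le2^{j+2}/R$. By convexity, H($\ph$2) and Lemma \ref{lem.Cac}, the function $w_j=\eta_j^Q(v-l_j)_+$ satisfies
\[
\int_{\{w_j>0\}}\big(\ph(x,|\nabla w_j|)+\Lambda\big)\diff x\le Y_j\Lambda R^N,\qquad Y_j:=C_12^{Qj}X_j.
\]
On $A_{j+1}$ we have $w_j=v-l_j\ge2^{-j-1}h$. By \eqref{comp} and convexity there is $C_2\ge1$ such that, with $b_j=C_22^j$,
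\[
\ph\Big(x,\frac{b_jw_j}R\Big)\ge\max\Big\{2\Lambda,\ \ph\Big(x,\frac{v-l_{j+1}}R\Big)\Big\}\quad\text{on }A_{j+1}.
\]
Let $Z_j=b_j^NY_j$ and suppose that $Z_j$ is below a small constant. Then $Y_j\Lambda R^N\le1$, and $w_j$ is pinned in $B_R$ because $|\{w_j>0\}|\le Y_jR^N$. We apply Corollary \ref{cor.key}(ii) to $\diff x\in\cM_N$ and to $\mu\in\cM_d$, and obtain
\[
X_{j+1}\le CZ_j^{\frac N{N-m}}+C\frac{R^d}{\Lambda R^N}Z_j^{\frac d{N-m}}\le CZ_j^{\frac d{N-m}}.
\]
Thus $Z_{j+1}\le C2^{(N+Q)j}Z_j^{d/(N-m)}$. For small $\eps_*$, Lemma \ref{lem.rec} gives $Z_j\to0$.
\end{proof}

\begin{lemma}\label{lem.osc}
Let $\alpha_0=1-(N-d)/m>0$. There are $\theta\in(0,1)$, $C$ and $R_1\in(0,R_0]$, independent of $x_0$, such that for $R\le R_1$ every $v$ admissible in $B_R$ satisfies
\[
\esssup_{\Omega_{R/2}}v\le\theta\esssup_{\Omega_{2\kappa R}}v+CR^{\alpha_0}.
\]
\end{lemma}

\begin{proof}
Let $S=\esssup_{\Omega_{2\kappa R}}v$ and $h=R\ph^{-1}(x_0,R^{-N})$. We may assume $S>0$.

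\textbf{Case 1:} $S\ge4h$. Put $Y=1+\kappa^N|B_1|$ and let $\eps\in(0,1/Y)$. Choose $R_1$ so small that $R^d\le\eps$ and $\int_{\Omega_{\kappa R}}\ph(x,|\nabla u|)\diff x\le\eps$ for all $x_0$ and all $R\le R_1$. We apply Corollary \ref{cor.key}(ii) to $v$ and Lebesgue measure, with $\Lambda=\eps R^{-N}$, $E=Y\eps$ and $b=(\eps_0/Y)^{1/N}$. The set where $\ph(x,bv/R)<2\Lambda$ contributes at most $2\Lambda|B_R|$, so H($\ph$2) gives
\[
\int_{\Omega_R}\ph(x,v/R)\diff x\le C\int_{\Omega_R}\ph(x,bv/R)\diff x\le C\eps,
\]
with $C$ independent of $\eps$. By \eqref{comp}, $R^{-N}\le C\ph(x,v/R)$ on $\Omega_R\cap\{v>h\}$. Hence we can fix $\eps$ so that \eqref{small} holds with $l=h$ and $\Lambda=R^{-N}$. Lemma \ref{lem.DG} gives $v\le2h\le S/2$ a.e.\ in $\Omega_{R/2}$.

\textbf{Case 2:} $S<4h$. For $i\ge2$ put
\[
l_i=(1-2^{-i})S,\qquad t_i=2^{-i}S/R,\qquad\Lambda_i=\ph(x_0,t_i)\le R^{-N}.
\]
Let $n\ge3$ be an integer to be fixed below. If $\eps_*\Lambda_{n+1}\le2R^{d-N}$, then H($\ph$1)(ii) gives $S=2^{n+1}Rt_{n+1}\le C2^nR^{\alpha_0}$, which suffices. So assume $\eps_*\Lambda_{n+1}>2R^{d-N}$. In particular, $\Lambda_i\ge R^{d-N}\ge1$ for $i\le n+1$.

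For $2\le i<n$ let $D_i=\Omega_{\kappa R}\cap\{l_i<v<l_{i+1}\}$. Since $v-l_i\le Rt_i$ in $\Omega_{2\kappa R}$, Lemma \ref{lem.Cac} and \eqref{comp} give
\[
\int_{D_i}\ph(x,|\nabla v|)\diff x\le C\Lambda_iR^N+CR^d\le C\Lambda_iR^N.
\]
By H($\ph$1)(ii) and \eqref{A1} we have $|\nabla v|^m\le Ct_i^m(1+\ph(x,|\nabla v|)/\Lambda_i)$ on $D_i$. Hence $\int_{D_i}|\nabla v|^m\diff x\le Ct_i^mR^N$. We apply \eqref{Riesz} to $\min\{(v-l_i)_+,Rt_i/2\}$ and integrate over $\Omega_R$. This yields
\[
t_i\,|\Omega_R\cap\{v>l_n\}|\le C\int_{D_i}|\nabla v|\diff x\le Ct_iR^{N/m}|D_i|^{1-1/m}.
\]
The sets $D_i$ are disjoint, so one of them has measure at most $CR^N/(n-2)$. Thus
\[
|\Omega_R\cap\{v>l_n\}|\le C(n-2)^{1/m-1}R^N.
\]
On this set $\ph(x,(v-l_n)/R)\le\ph(x,2t_{n+1})\le C\Lambda_{n+1}$. These constants do not depend on $n$, and $m>1$. We can therefore fix $n$ so that \eqref{small} holds with $l=l_n$ and $\Lambda=\Lambda_{n+1}$. Lemma \ref{lem.DG} gives $v\le l_n+Rt_{n+1}=(1-2^{-n-1})S$ a.e.\ in $\Omega_{R/2}$.
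\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.H}]
Let $\omega(R)$ be the essential oscillation of $u$ on $\Omega_R$, where $R\le R_1$. In the case of \eqref{N}, or if $B_{2\kappa R}\cap\Gamma=\emptyset$, let $k$ be a median of $u$ on $\Omega_R$. In the case of \eqref{D} with $B_R\cap\Gamma\ne\emptyset$, let $k=0$. In both situations $(u-k)_+$ and $(k-u)_+$ are admissible for $u$ and $-u$, respectively, and $k$ lies between the essential bounds of $u$ on $\Omega_{2\kappa R}$. Adding the two estimates from Lemma \ref{lem.osc} gives
\[
\omega(R/2)\le\theta\,\omega(2\kappa R)+CR^{\alpha_0}.
\]
If neither situation occurs, then the second one occurs for the radius $2\kappa R$. So for all $x_0\in\cl$ and $R\le R_1/(2\kappa)$,
\[
\omega(R/2)\le\theta\,\omega(4\kappa^2R)+CR^{\alpha_0}.
\]
Choose $\alpha\in(0,\alpha_0)$ with $(8\kappa^2)^{-\alpha}>\theta$. Iteration gives $\omega(R)\le C'R^\alpha$ with $C'$ independent of $x_0$, and hence $u\in C^{0,\alpha}(\cl)$. The last assertion follows from Theorems \ref{thm.D} and \ref{thm.N}.
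\end{proof}

For the structure conditions of \cite{HKWZ} we obtain the following statement.

\begin{corollary}\label{cor.p}
Let $p$ be log-H\"older continuous with $p^->1$, and let $q,r\in C(\cl)$ satisfy $p<q\le p^*$ and $p<r\le p_*$. Suppose that, for some $c>0$,
\begin{align*}
|\cA(x,s,\xi)|&\le c\big(|\xi|^{p(x)-1}+|s|^{q(x)/p'(x)}+1\big),\\
\cA(x,s,\xi)\cdot\xi&\ge c^{-1}|\xi|^{p(x)}-c\big(|s|^{q(x)}+1\big),\\
|\cB(x,s,\xi)|&\le c\big(|\xi|^{p(x)/q'(x)}+|s|^{q(x)-1}+1\big),\\
|\cC(x,s)|&\le c\big(|s|^{r(x)-1}+1\big),
\end{align*}
where primes denote H\"older conjugates. Then every weak solution of \eqref{D} or \eqref{N} belongs to $C^{0,\alpha}(\cl)$ for some $\alpha\in(0,1)$.
\end{corollary}

\begin{proof}
Hypotheses H($\ph$2) and H(A) hold for $\ph(x,t)=t^{p(x)}$. Young's inequality gives $|\xi|^{p/q'}|s|\le\eps|\xi|^p+C(\eps)|s|^q$. By \eqref{powers}, $t^q\le C\Phi$ and $t^r\le C\Phi^{1/N'}$, since $N'r\le p^*$. Thus H(D) and H(N) hold.
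\end{proof}

\section{The optimality of the assumptions}\label{sec6}

In this section $\ph(x,t)=t^{p(x)}$ with $p\in C(\cl)$ and $p^->1$. We treat two model problems at once. For
\begin{equation}\label{model.D}
-\Delta_{p(\cdot)}u=f(x,u)\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,
\end{equation}
we put $\Sigma=\Omega$, $\diff\mu=\diff x$, $d=N$ and $X=W^{1,p(\cdot)}(\Omega)\cap W^{1,1}_0(\Omega)$. For
\begin{equation}\label{model.N}
\Delta_{p(\cdot)}u=0\ \text{ in }\Omega,\qquad|\nabla u|^{p(x)-2}\nabla u\cdot\nu=f(x,u)\ \text{ on }\Gamma,
\end{equation}
we put $\Sigma=\Gamma$, $\mu=\sigma$, $d=N-1$ and $X=W^{1,p(\cdot)}(\Omega)$. In both cases the critical exponent is $dp/(N-p)$. The next two theorems hold for each of the two problems and on every bounded Lipschitz domain.

\begin{theorem}\label{thm.mod}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and
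\[
\limsup_{r\to0}\omega(r)\log(1/r)=\infty.
\]
Then there are an exponent with $1<p^-\le p^+<N$ and $|p(x)-p(y)|\le\omega(|x-y|)$, and a Carath\'eodory function with
\[
|f(x,s)|\le C|s|^{\gamma(x)-1},\qquad\gamma=\frac{dp}{N-p},
\]
such that the problem has an unbounded weak solution $u\in X$ with $\int_\Sigma|u|^{\gamma(x)}\diff\mu<\infty$.
\end{theorem}

This is an effect of critical growth, since in the subcritical case continuity of $p$ suffices for boundedness \cite{FZ,WZ}.

\begin{theorem}\label{thm.growth}
Let $p$ be log-H\"older continuous with $p^->1$ and $p(x_0)\le N$ for some $x_0\in\Sigma$. Let $\ell\colon[0,\infty)\to[1,\infty)$ tend to infinity at infinity. Then there is a Carath\'eodory function with
\[
|f(x,s)\,s|\le C\,\Phi\big(x,\ell(|s|)|s|\big)^{d/N}
\]
such that the problem has an unbounded weak solution $u\in X$.
\end{theorem}

The condition on $x_0$ is natural, because functions in $X$ are bounded near every point where $p>N$. Both theorems come from one variational construction. For $\gamma\in C(\cl)$ with $\gamma>1$ and $v\in X$, let
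\[
I(v)=\int_\Omega\frac{|\nabla v|^{p(x)}}{p(x)}\diff x+\int_\Sigma\frac{|v|^{\gamma(x)}}{\gamma(x)}\diff\mu\in[0,\infty].
\]

\begin{lemma}\label{lem.bump}
For $j\ge1$, let $w_j\in X$ be Lipschitz, let $K_j\subset\Sigma$ satisfy $\mu(K_j)>0$, and let $\lambda_j\ge1$ and $e_j>0$ be such that
\[
w_j=2\lambda_j\text{ on }K_j,\qquad\lambda_{j+1}\ge2\lambda_j,\qquad I(w_j)\le e_j,\qquad\sum_je_j<\infty.
\]
Then there is a Carath\'eodory function $f_0\ge0$ with
\begin{equation}\label{f0}
sf_0(x,s)\le\frac{8e_j}{\mu(K_j)}\quad\text{on }K_j\times(\lambda_j,2\lambda_j),
\end{equation}
vanishing outside these sets, such that the problem with $f=f_0-|s|^{\gamma(x)-2}s$ has an unbounded weak solution $u\ge0$ with $I(u)<\infty$.
\end{lemma}

\begin{proof}
Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,1]$, $\chi=1$ on $[2,\infty)$ and $0\le\chi'\le2$. Define
\[
F(x,s)=\sum_j\frac{2e_j}{\mu(K_j)}\mathbf 1_{K_j}(x)\,\chi(s/\lambda_j),\qquad f_0=\partial_sF.
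\]
Then \eqref{f0} holds, and both $F$ and $f_0$ are bounded by a fixed function in $L^1(\mu)$. Consider $J(v)=I(v)-\int_\Sigma F(x,v)\diff\mu$. This functional is coercive on the reflexive space $X$, because $\|\nabla v\|_{L^{p(\cdot)}(\Omega)}+\|v\|_{L^1(\mu)}$ is an equivalent norm. A weakly convergent sequence in $X$ has a subsequence that converges $\mu$-a.e. By convexity, Fatou's lemma and dominated convergence, $J$ is weakly sequentially lower semicontinuous. So it has a minimizer $u$, and $I(u)<\infty$. As $J(u_+)\le J(u)$, we may take $u\ge0$. Differentiating $J(u+t\zeta)$ at $t=0$ for bounded $\zeta\in X$ shows that $u$ is a weak solution.

Suppose that $u\le\lambda_j$ for some $j$, and let $v=\max\{u,w_j\}$. Then $I(v)\le I(u)+e_j$. In passing from $u$ to $v$, no term of $F$ decreases, and the integral of the $j$-th term rises from $0$ to $2e_j$. Hence $J(v)\le J(u)-e_j$, a contradiction.
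\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.mod}]
Fix $p_0\in(1,N)$ and a sequence of disjoint balls with centres $x_j\in\Sigma$. For \eqref{model.D} we take them inside $\Omega$. Choose $r_j\in(0,1)$ so that $B_{3r_j}(x_j)$ lies in the $j$-th ball and
\[
\omega(r_j)\le\frac{N-p_0}2,\qquad\omega(r_j)\log(1/r_j)\ge j.
\]
Define
\[
p(x)=p_0+\sup_j\,\omega(r_j)\min\big\{1,(2-|x-x_j|/r_j)_+\big\}.
\]
By concavity and monotonicity, $\omega(r_j)\min\{1,\rho/r_j\}\le\omega(\rho)$ for all $\rho\ge0$. So $p$ has the modulus of continuity $\omega$.

Let $K_j=\Sigma\cap B_{r_j}(x_j)$, so that $\mu(K_j)\ge r_j^d/C$. Let $\gamma_j$ be the constant value of $\gamma$ on $K_j$, and let $\gamma_0=dp_0/(N-p_0)>p_0$. The numbers $\gamma_j$ are bounded, and $\gamma_j-\gamma_0\ge\omega(r_j)/C$. Define $\lambda_j$ by
\[
\lambda_j^{\gamma_j}r_j^d=\lambda_j^{p_0}r_j^{N-p_0},\quad\text{that is,}\quad\lambda_j=r_j^{-(d-N+p_0)/(\gamma_j-p_0)}.
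\]
Choosing the $r_j$ successively small enough, we have $\lambda_{j+1}\ge2\lambda_j\ge2$. Put
\[
w_j=2\lambda_j\min\big\{1,(3-|x-x_j|/r_j)_+\big\}.
\]
We have $p=p_0$ where $\nabla w_j\ne0$, and $\gamma\le\gamma_j$ where $w_j\ne0$. Hence $I(w_j)\le e_j:=C\lambda_j^{p_0}r_j^{N-p_0}$. Since $p_0(d-N+p_0)=(N-p_0)(\gamma_0-p_0)$, we find
\[
e_j=Cr_j^{(N-p_0)(\gamma_j-\gamma_0)/(\gamma_j-p_0)}\le Cr_j^{\omega(r_j)/C}\le C\exp(-j/C).
\]
So Lemma \ref{lem.bump} applies. Finally $e_j/\mu(K_j)\le C\lambda_j^{\gamma_j}$, and \eqref{f0} gives $f_0(x,s)\le C|s|^{\gamma(x)-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.growth}]
Take $\gamma\equiv m$, where $1<m<N$ and $m\le p^-$. By \eqref{powers}, $t^m\le C\Phi(x,t)^{d/N}$. Write $p_0=p(x_0)$, $\rho=|x-x_0|$ and $T_r=\Theta(x_0,r^{-N})$. As $p_0\le N$, we have $T_r\to\infty$ for $r\to0$. For small $r$ define $z_r\in X$ by
\[
z_r=\begin{cases}T_r\min\{1,(2-\rho/r)_+\}&\text{if }p_0<N,\\ T_r\min\{1,(2\log\rho/\log r-1)_+\}&\text{if }p_0=N.\end{cases}
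\]
Then $z_r=T_r$ on $B_r(x_0)$, and we claim that $I(z_r)\le C$.

If $p_0<N$, then $T_r\le Cr^{1-N/p_0}$. Log-H\"older continuity gives $|\nabla z_r|^{p(x)}\le Cr^{-N}$ on $B_{2r}(x_0)$, and we have $T_r^mr^d\le C$. If $p_0=N$, then $T_r=(N|\log r|)^{1/N'}$. The gradient vanishes outside $\{r<\rho<\sqrt r\}$ and is at most $C|\log r|^{-1/N}/\rho$ there. Log-H\"older continuity gives $|\nabla z_r|^{p(x)}\le1+C|\nabla z_r|^N$, whose integral is bounded, and we have $T_r^mr^{d/2}\le C$. This proves the claim.

Now put
\[
w_j=2^{-j}z_{r_j},\qquad\lambda_j=2^{-j-1}T_{r_j},\qquad K_j=\Sigma\cap B_{r_j}(x_0),\qquad e_j=C2^{-j}.
\]
Choose the $r_j$ successively so small that $\lambda_{j+1}\ge2\lambda_j\ge2$ and that $\ell\ge2^{j+1}L$ on $[\lambda_j,\infty)$. For $x\in K_j$ and $s\ge\lambda_j$, hypothesis H($\ph$1)(i) gives $\Theta(x,r_j^{-N})\le LT_{r_j}\le\ell(s)s$. Therefore
\[
\frac{e_j}{\mu(K_j)}\le Cr_j^{-d}\le C\Phi\big(x,\ell(s)s\big)^{d/N},
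\]
and Lemma \ref{lem.bump} yields the assertion.
\end{proof}

\begin{remark}
In both theorems the weak formulation holds for all $\zeta\in X$, bounded or not. To see this, let $\zeta\ge0$ and test with $\min\{\zeta,n\}$. By monotone convergence, it suffices that one of the nonnegative functions $f_0(x,u)\zeta$ and $u^{\gamma-1}\zeta$ is $\mu$-integrable. In Theorem \ref{thm.growth} the second one is, since $X\subset L^m(\mu)$. In Theorem \ref{thm.mod} the first one is, since $X\subset L^{\gamma_0}(\mu)$ and the norm of $f_0(\cdot,u)$ in $L^{\gamma_0'}(\mu)$ is at most $C\sum_je_j^{1-1/p_0}<\infty$.
\end{remark}

\end{document}
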